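\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title[An Elementary Proof of the Hausdorff Measure Estimate]{An Elementary Proof of the Hausdorff Measure Estimate for Free Boundaries of Infinity Laplace Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J94; Secondary 35R35, 28A78}
\keywords{Infinity Laplacian, dead core, free boundary, Lipschitz graphs}

\begin{document}

\begin{abstract}
Chen and Jiang recently proved that the free boundary of a nonnegative viscosity solution of
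\[
\Delta_\infty u=\lambda u_+^m,\qquad \lambda>0,\quad 0<m<3,
\]
is rectifiable and has locally finite $(n-1)$-dimensional Hausdorff measure. We give a short proof directly from the definition of viscosity solution, without the comparison principle and without a covering argument. Each free boundary point near the center of a small cube is a nearest zero of $u$ for some point on a face of the cube, and the points attached to one face form a Lipschitz graph. Thus $2n$ graphs suffice locally. The same proof applies to a class of increasing absorption terms $f(u)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns nonnegative viscosity solutions of
\begin{equation}\label{eq:main}
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=\lambda u_+^m
\qquad\text{in }\Omega\subset\R^n,
\end{equation}
with $\lambda>0$ and $0<m<3$. Such a solution may vanish on a whole region, called a dead core. We are interested in the size of the free boundary
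\[
\Gamma(u):=\partial\{u>0\}\cap\Omega .
\]

Ara\'ujo, Leit\~ao and Teixeira \cite{ALT} showed that $u$ grows away from $\Gamma(u)$ with the exponent $4/(3-m)$, and deduced that $\Gamma(u)$ is porous. Diehl and Teymurazyan \cite{DT} extended these results to other absorption terms. Whether $\mathcal H^{n-1}$ is locally finite on $\Gamma(u)$ was left open in \cite[Remark~6.3]{ALT}.

Chen and Jiang \cite{CJ} settled this question. They applied the comparison principle to two radial barriers, found that the resulting upper and lower growth bounds have the same coefficient, and obtained an interior tangent ball at each free boundary point. They then split $\Gamma(u)\cap B_r(z_0)$ into $MN$ Lipschitz graphs, using a net of $M$ normal directions and a cover by $N$ balls of radius $r/4$. Theirs is the only earlier proof that we know.

We give a simpler proof of their main result \cite[Theorem~1.1]{CJ}, in the following explicit form. Here $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$, and $\dist(z_0,\emptyset)=\infty$.

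\begin{theorem}[Covering by $2n$ Lipschitz graphs]\label{thm:main}
Let $n\ge2$, $\lambda>0$ and $0<m<3$, and let $u\ge0$ be a viscosity solution of \eqref{eq:main} in an open set $\Omega\subset\R^n$. If $z_0\in\Gamma(u)$ and
\[
0<r<r_0:=\frac{\dist(z_0,\partial\Omega)}{5\sqrt n},
\]
then $\Gamma(u)\cap B_r(z_0)$ is covered by at most $2n$ Lipschitz graphs of dimension $n-1$, with Lipschitz constant $3\sqrt n$, and
\begin{equation}\label{eq:measure}
\mathcal H^{n-1}\bigl(\Gamma(u)\cap B_r(z_0)\bigr)
\le 2n\,(1+9n)^{\frac{n-1}{2}}\,\omega_{n-1}\,r^{n-1}.
\end{equation}
In particular, $\Gamma(u)$ is countably $(n-1)$-rectifiable, and its $\mathcal H^{n-1}$-measure is locally finite in $\Omega$.
\end{theorem}

With more graphs, the Lipschitz constant can be made as small as we wish; see Remark~\ref{rem:slope}.

The two barriers that we use are not new. The increasing one comes from \cite{ALT}. The decreasing one, and the idea that the two match exactly and so produce tangent balls, come from \cite{CJ}. We simplify the rest of the proof in two ways.

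\emph{Moving the center replaces the comparison principle.} The non-degeneracy argument of \cite{ALT,CJ} reaches its contradiction at the center of the barrier, where the barrier is not $C^2$ if $m<1$. It appeals to the comparison principle for two viscosity solutions, whose standard proof rests on the second-order theory of \cite{CIL}, and then passes to the limit from the positive phase. We never test the equation at the center. Instead we let the center vary, and find that if non-degeneracy failed at $z$, then $u$ would be H\"older continuous near $z$ with an exponent greater than one, hence constant. This works directly at free boundary points.

\emph{One cube replaces the two coverings.} We look for the centers of all the tangent balls on the boundary of one fixed cube, and allow their radii to differ. Centers on the same face lie in a hyperplane, and a single inequality then shows that the corresponding free boundary points form a graph. No net of directions and no cover by smaller balls is needed. The number of graphs drops from $MN$, where $N\ge4^n$, to $2n$.

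\subsection*{Organization of the paper}
Section~2 contains the definitions and the one consequence of the equation that we need. The two growth estimates are proved in Section~3, and Theorem~\ref{thm:main} in Section~4. Section~5 treats other absorption terms.

\section{Preliminary Results}

\begin{definition}[Viscosity solution]\label{def:visc}
A nonnegative $u\in C(\Omega)$ is a viscosity solution of \eqref{eq:main} if the following holds whenever $\varphi$ is $C^2$ near a point $x_0\in\Omega$. If $u-\varphi$ has a local maximum at $x_0$, then $\Delta_\infty\varphi(x_0)\ge\lambda u(x_0)^m$. If it has a local minimum at $x_0$, then $\Delta_\infty\varphi(x_0)\le\lambda u(x_0)^m$.
\end{definition}

Requiring $\varphi\in C^2(\Omega)$ gives the same notion, by a cutoff. From now on $u$ is such a solution. By continuity, $u=0$ on $\Gamma(u)$.

The one-dimensional profile of the equation is
\[
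h(t):=\tau t^\beta\quad(t\ge0),\qquad
\beta:=\frac4{3-m}>1,\qquad
\tau:=\Bigl(\frac{\lambda}{\beta^3(\beta-1)}\Bigr)^{\frac1{3-m}}.
\]
Since $3\beta-4=m\beta$, it satisfies $(h')^2h''=\lambda h^m$ on $(0,\infty)$. We test $u$ against this profile away from a center, as in the comparison with cones of Crandall, Evans and Gariepy \cite{CEG} and its inhomogeneous version by Lu and Wang \cite{LW}.

\begin{lemma}[Radial test functions]\label{lem:test}
Let $\varphi(x)=h(|x-p|)$ or $\varphi(x)=h(\rho-|x-p|)$. Then $u-\varphi$ has neither a positive local maximum nor a negative local minimum at any point of $\Omega\setminus\{p\}$ where the argument of $h$ is positive.
\end{lemma}

\begin{proof}
Near such a point $\varphi$ is smooth and radial, so $\Delta_\infty\varphi=(h')^2h''=\lambda\varphi^m$. Definition~\ref{def:visc} therefore gives $\varphi\ge u$ at a local maximum and $\varphi\le u$ at a local minimum.
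\end{proof}

\begin{definition}[Lipschitz graph]
Let $e$ be a unit vector and $P_e$ the orthogonal projection onto $e^\perp$. A set $G\subset\R^n$ is an $L$-Lipschitz graph over $e^\perp$ if $G=\{p+g(p)e:p\in D\}$ for some $D\subset e^\perp$ and some $L$-Lipschitz $g:D\to\R$. Equivalently,
\begin{equation}\label{eq:graph}
|e\cdot(z'-z)|\le L\,|P_e(z'-z)|\qquad\text{for all }z,z'\in G.
\end{equation}
\end{definition}

Such a set is the image of $P_eG$ under a $\sqrt{1+L^2}$-Lipschitz map. The definition of Hausdorff measure then gives
\begin{equation}\label{eq:area}
\mathcal H^{n-1}(G)\le(1+L^2)^{\frac{n-1}2}\,\mathcal H^{n-1}(P_eG).
\end{equation}

\section{Matching Growth Estimates}

We begin with the upper growth estimate of \cite[Theorem~3.1]{CJ}, recast as a positivity statement.

\begin{theorem}[Positivity in a ball]\label{thm:ball}
Let $\rho>0$ and $\overline{B_\rho(y)}\subset\Omega$. If $u(y)\ge h(\rho)$, then $u>0$ in $B_\rho(y)$.
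\end{theorem}

\begin{proof}
The function $u(x)-h(\rho-|x-y|)$ is nonnegative at $y$ and on $\partial B_\rho(y)$. By Lemma~\ref{lem:test}, it has no negative minimum elsewhere in $\overline{B_\rho(y)}$. Hence $u(x)\ge h(\rho-|x-y|)>0$ for $x\in B_\rho(y)$.
\end{proof}

For $Q=B_r(z)$, the next statement is the non-degeneracy estimate of \cite[Theorem~6.1]{ALT} in the sharp form given in \cite{CJ}. We will use it when $Q$ is a cube.

\begin{theorem}[Non-degeneracy on any surrounding boundary]\label{thm:nondeg}
Let $Q$ be a bounded open set with $\overline Q\subset\Omega$. For every $z\in\Gamma(u)\cap Q$ there is $y\in\partial Q$ with $u(y)\ge h(|y-z|)$.
\end{theorem}

\begin{proof}
Suppose not. Since $\partial Q$ is compact, there is a ball $B\subset Q$ centered at $z$ such that, for every $p\in B$, the function
\[
v_p(x):=u(x)-h(|x-p|)
\]
is negative on $\partial Q$. Note that $v_p(p)=u(p)\ge0$. If $\max_{\overline Q}v_p$ were larger than $u(p)$, it would be positive and attained in $Q\setminus\{p\}$, which Lemma~\ref{lem:test} forbids. So $v_p\le u(p)$ in $Q$. Exchanging the roles of $x$ and $p$, we obtain
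\[
|u(x)-u(p)|\le h(|x-p|)=\tau|x-p|^\beta\qquad\text{for all }x,p\in B.
\]
As $\beta>1$, the function $u$ is differentiable in $B$ with $Du=0$. Thus $u\equiv u(z)=0$ in $B$, which contradicts $z\in\partial\{u>0\}$.
\end{proof}

\section{Geometric estimates}

Boundaries with interior balls or cones are usually split into graphs by discretizing the directions and then localizing; see \cite[Theorem~5.8]{BCLM} and \cite[Section~4]{CJ}. Here the freedom to choose $Q$ in Theorem~\ref{thm:nondeg} makes both steps unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $z_0=0$. Let $Q=(-2r,2r)^n$, and note that $\overline Q\subset\overline{B_{5\sqrt n\,r}(0)}\subset\Omega$.

For each $z\in\Gamma(u)\cap B_r(0)$, Theorem~\ref{thm:nondeg} provides $y_z\in\partial Q$ with $u(y_z)\ge h(|y_z-z|)$. Since $|y_z|\le2\sqrt n\,r$ and $|y_z-z|\le3\sqrt n\,r$, Theorem~\ref{thm:ball} applies, and $u$ has no zero in the open ball of center $y_z$ and radius $|y_z-z|$. In particular,
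\begin{equation}\label{eq:nearest}
|y_z-z|\le|y_z-z'|\qquad\text{for all }z'\in\Gamma(u).
\end{equation}

Sort the points $z$ by the face of $Q$ that contains $y_z$. The $2n$ sets
\[
\Gamma_e:=\{z\in\Gamma(u)\cap B_r(0):y_z\cdot e=2r\},
\qquad e\in\{\pm e_1,\dots,\pm e_n\},
\]
cover $\Gamma(u)\cap B_r(0)$. Let $z,z'\in\Gamma_e$ and put $w:=y_z-\frac12(z+z')$, so that $w\cdot e\ge r$ and $|w|\le3\sqrt n\,r$. Squaring \eqref{eq:nearest} gives $w\cdot(z'-z)\le0$. Splitting this product along $e$ and $e^\perp$, we get
\begin{equation}\label{eq:slope}
e\cdot(z'-z)\le\frac{|P_ew|}{w\cdot e}\,|P_e(z'-z)|\le3\sqrt n\,|P_e(z'-z)|.
\end{equation}
The same bound holds with $z$ and $z'$ exchanged. By \eqref{eq:graph}, $\Gamma_e$ is a $3\sqrt n$-Lipschitz graph over $e^\perp$.

Each $P_e\Gamma_e$ lies in an $(n-1)$-dimensional ball of radius $r$, so summing \eqref{eq:area} over $e$ gives \eqref{eq:measure}. Finally, countably many of the balls $B_r(z_0)$ cover $\Gamma(u)$, and finitely many cover its intersection with a compact subset of $\Omega$. This gives rectifiability and local finiteness.
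\end{proof}

\begin{remark}[Small Lipschitz constants]\label{rem:slope}
The graphs constructed in \cite{CJ} have slope at most $1/\sqrt3$. Our proof gives any prescribed slope if the cube is replaced by a polytope with more faces. Given $0<\varepsilon\le\frac12$, fix a finite set $E\subset\mathbb S^{n-1}$, depending only on $n$ and $\varepsilon$, such that $|x|\le\sqrt{1+\varepsilon^2}\,\max_{e\in E}x\cdot e$ for all $x$. With $z_0=0$ and $r<\frac\varepsilon4\dist(0,\partial\Omega)$, take
\[
Q=\{x:x\cdot e<r/\varepsilon\text{ for all }e\in E\}.
\]
A point $y\in\partial Q$ has $y\cdot e=r/\varepsilon$ for some $e\in E$, and then $|P_ey|\le r$. Hence $|y_z|+|y_z-z|\le4r/\varepsilon$, and \eqref{eq:nearest} holds as before. In \eqref{eq:slope} we now have $|P_ew|\le2r$ and $w\cdot e\ge r/(2\varepsilon)$. So $\Gamma(u)\cap B_r(0)$ is covered by $\#E$ graphs with Lipschitz constant $4\varepsilon$.
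\end{remark}

\section{Final comments and possible generalizations}

The proof uses only that the absorption term is strictly increasing and has a one-dimensional profile $h$ with $h(t)>0$ for $t>0$ and $h(t)=o(t)$ as $t\to0$. It therefore covers a class of the autonomous equations
\[
\Delta_\infty u=f(u)
\]
proposed for study in \cite[Section~5]{CJ}. Let $f\in C([0,\infty))$ be strictly increasing with $f(0)=0$. Put $F(s)=\int_0^sf$, and assume that $\int_0^1F^{-1/4}<\infty$. Define $h$ by
\[
\int_0^{h(t)}\frac{ds}{(4F(s))^{1/4}}=t,
\qquad 0\le t<T:=\int_0^\infty\frac{ds}{(4F(s))^{1/4}}\in(0,\infty].
\]
Then $h'=(4F(h))^{1/4}$. Hence $h(t)=o(t)$ at $0$, and on $(0,T)$ the function $h$ is positive and $C^2$, with $(h')^2h''=f(h)$. In the proof of Theorem~\ref{thm:main}, the argument of $h$ never exceeds $\operatorname{diam}Q=4\sqrt n\,r$. The theorem thus holds for nonnegative viscosity solutions of $\Delta_\infty u=f(u)$, with the same proof and the same constants, once $r_0$ is replaced by
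\[
\frac{\min\{T,\dist(z_0,\partial\Omega)\}}{5\sqrt n}.
\]

We have not tried to optimize the constant in \eqref{eq:measure}. The questions of \cite[Section~5]{CJ} about its best value and about variable coefficients $\lambda(x)$ are not addressed here.

\end{document}
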